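\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\suchthat}{\ : \ }
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\Delta}
\newcommand{\E}{\nabla}
\newcommand{\Ev}{\nabla^\vee}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spheres from nef-partitions]{Spheres from nef-partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Haase--Zharkov sphere theorem for toric Calabi--Yau
complete intersections from the contraction principle.
\end{abstract}

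\maketitle

\section{Introduction} \noindent
Fix a nef-partition $\D=\D^{(1)}+\dots+\D^{(r)}$ of a reflexive polytope
in $(\R^d)^*$, and write $\E=\E^{(1)}+\dots+\E^{(r)}\subset\R^d$ for its
dual. All we need to know about them is the following part of Borisov's
duality (\cite{Borisov}; see also \cite[Theorem 4.10]{BB} and
\cite[\S2]{Gross}, where the pairing has the opposite sign). The
$\D^{(i)}$ and $\E^{(j)}$ are lattice polytopes containing $0$, the
polytope $\E$ is reflexive, and
\begin{equation}\label{eq:duality}
  \pair{\D^{(i)}}{\E^{(j)}}\le\delta_{ij},
  \qquad
  \Ev=\conv\{\D^{(1)},\dots,\D^{(r)}\},
\end{equation}
where $\Ev=\{x\suchthat\pair{x}{\E}\le1\}$. Throughout, the
nef-partition is assumed to be {\em irreducible}: for
$\emptyset\ne I\subsetneq[r]=\{1,\dots,r\}$, the origin is not in the
relative interior of $\sum_{i\in I}\D^{(i)}$.

We also fix a real function $\omega$ on the set $\Ev_\Z$ of lattice
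points of $\Ev$, with $\omega(0)=0$. The regular subdivision of $\Ev$
that it induces is required to be central, that is, to be the cone
$S\star0$ over a subdivision $S$ of $\partial\Ev$. The cells of $S$ need
not be simplices.

To these data Haase and Zharkov attach a complex $\E_\omega$, the
bounded part of a tropical complete intersection, and a complex $\Sigma$
which carries their affine structures. Their main result is that both
are spheres of dimension $d-r$ \cite[Theorem 2.5, Corollary 2.8]{HZ}.
Gross had obtained a rational homology sphere under an independence
hypothesis \cite[Remark 2.17]{Gross}. For recent uses of the model see
\cite{GY,Koz}. There are related sphere theorems for the common tangents
to strictly separated convex bodies \cite{CGPPSW,CDS}. They do not apply
directly, since our polytopes share the origin, and we do not use them.

The purpose of this note is to give a simpler proof. From \cite{HZ} we
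take the idea of moving each $\D^{(i)}$ by a vector
$v_i\in\relint\D^{(i)}$ and then cutting with a linear subspace. There
the subspace is built from a second family of vectors $w_j\in\E^{(j)}$.
One has to control the signs of the $\pair{v_i}{w_j}$, find a supporting
hyperplane for each moved cell by showing that a linear system has a
non-negative solution, and decide by separation which cells are cut.

None of these steps is needed if we also {\em shrink} the pieces, to
$v_i+\eps\D^{(i)}$. They then sit near the vertices of a simplex, and
any subspace complementary to the simplex cuts the right cells, by
continuity. What remains is to see that the deformation is a bijection.
This follows from the contraction argument used by Shapley
\cite{Shapley} and Blackwell \cite{Blackwell} for discounted games and
decision processes. The whole proof is in Section~\ref{sec:model};
Section~\ref{sec:comments} contains two comments on it.

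\section{The model and its topology}\label{sec:model}

\subsection{Transversal cells}
Let $S$ be any subdivision of $\partial\Ev$ into lattice polytopes. A
cell of $S$ is {\em transversal} if it meets every $\D^{(i)}$. These
cells form an upward closed subset $P$ of the face poset of $S$. We
write $\|P\|$ for the realization of the order complex of $P$. By
barycentric subdivision, a polytopal complex whose poset of non-empty
cells is $P$, or the opposite of $P$, is homeomorphic to $\|P\|$.

Transversality can be read off from the support functions
$$\psi_i(x)=\max_{n\in\E^{(i)}}\pair{x}{n},\qquad
  \psi=(\psi_1,\dots,\psi_r).$$
They are convex, non-negative and integral at lattice points. Their sum
is the support function of $\E$, so it equals $1$ on $\partial\Ev$.
Convex functions with constant sum are affine. Hence $\psi$ is affine on
each cell of $S$, and it sends each vertex to one of the unit vectors
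$e_1,\dots,e_r$.

By \eqref{eq:duality}, a point $x\in\partial\Ev$ is a convex combination
$\sum t_ix_i$ of points $x_i\in\D^{(i)}$, and every such expression has
$\psi_i(x)\le t_i$. Both sides sum to $1$, so
\begin{equation}\label{eq:weights}
  \psi(x)=(t_1,\dots,t_r).
\end{equation}
In particular $x\in\D^{(i)}$ if and only if $\psi(x)=e_i$. Thus, for
$\sigma\in S$,
\begin{equation}\label{eq:image}
  \psi(\sigma)=\conv\{e_i\suchthat\sigma\cap\D^{(i)}\ne\emptyset\}.
\end{equation}

\subsection{The tropical sphere}
When $S$ is induced by $\omega$, the cones over its cells form the
normal fan of the polytope
$$F_0=\{y\in\R^d\suchthat\pair{m}{y}\le\omega(m)
  \text{ for all }m\in\Ev_\Z\}.$$
The face dual to $\sigma\in S$, denoted $F_{\bar\sigma}$, is given by
equality at the vertices $m$ of $\sigma$. By definition, $\E_\omega$ is
the subcomplex of $\partial F_0$ formed by the $F_{\bar\sigma}$ with
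$\sigma\in P$. Its face poset is therefore the opposite of $P$.

\begin{theorem}\label{thm:sphere}
For every subdivision $S$ of $\partial\Ev$ into lattice polytopes,
$\|P\|$ is homeomorphic to the $(d-r)$-sphere. In particular, so is
$\E_\omega$.
\end{theorem}

(The $(-1)$-sphere is the empty set.) The proof takes three lemmas.
Irreducibility enters only through the first.

\begin{lemma}\label{lemma:simplex}
There are points $v_i\in\D^{(i)}$ which are the vertices of an
$(r-1)$-simplex with barycenter $0$.
\end{lemma}

\begin{proof}
Since $0\in\relint\D=\sum\relint\D^{(i)}$, we can pick
$v_i\in\relint\D^{(i)}$ with $\sum v_i=0$. If they were affinely
dependent, there would be a relation $\sum c_iv_i=0$ with the $c_i$ not
all equal. After subtracting a multiple of $\sum v_i$ and rescaling,
$\min c_i=0$ and $\max c_i=1$. Then $I=\{i\suchthat c_i>0\}$ is
non-empty and proper. For $i\in I$ we have $c_iv_i\in\relint\D^{(i)}$,
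because $0\in\D^{(i)}$. So $0\in\relint\sum_{i\in I}\D^{(i)}$, contrary
to irreducibility.
\end{proof}

For $\eps\ge0$ define a continuous, positively homogeneous map
$$\Phi_\eps\colon(\R^d)^*\to(\R^d)^*,\qquad
  \Phi_\eps(x)=\eps x+\sum_{i=1}^r\psi_i(x)\,v_i .$$
It is affine on the cells of $S$, and on $\D^{(i)}\cap\partial\Ev$ it is
the shrinking map $x\mapsto v_i+\eps x$.

\begin{lemma}\label{lemma:bijection}
For $\eps>0$ the map $\Phi_\eps$ is a bijection.
\end{lemma}

\begin{proof}
Fix $z\in(\R^d)^*$. The substitutions $a=\psi(x)$ and
$\eps x=z-\sum_j a_jv_j$ identify the solutions $x$ of $\Phi_\eps(x)=z$
with the solutions $a\in\R^r$ of
$$\eps a_i=\psi_i\Big(z-\sum_j a_jv_j\Big),\qquad i\in[r].$$
Add $a_i$ to both sides and divide by $1+\eps$. The system becomes
\begin{equation}\label{eq:fixed}
  a_i=\frac1{1+\eps}\,\max_{n\in\E^{(i)}}
  \Big(\pair{z}{n}+\sum_j\big(\delta_{ij}-\pair{v_j}{n}\big)\,a_j\Big),
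  \qquad i\in[r].
\end{equation}
The coefficients $\delta_{ij}-\pair{v_j}{n}$ are non-negative by
\eqref{eq:duality}, and their sum over $j$ is $1$ because $\sum v_j=0$.
So the right hand side, as a function of $a$, is a contraction of $\R^r$
with ratio $1/(1+\eps)$ in the maximum norm. It has exactly one fixed
point.
\end{proof}

Let $V$ be the $(r-1)$-dimensional span of the $v_i$. Choose any linear
projection $p$ of $(\R^d)^*$ onto $V$, and put
$$L=\ker p,\qquad Z_\eps=\partial\Ev\cap\Phi_\eps^{-1}(L).$$

\begin{lemma}\label{lemma:cells}
For all sufficiently small $\eps\ge0$, the sets $Z_\eps\cap\sigma$ with
$\sigma\in P$ make $Z_\eps$ a polytopal complex with face poset $P$.
\end{lemma}

\begin{proof}
Let $\sigma\in S$. By \eqref{eq:image}, $p\Phi_0(\sigma)$ is the simplex
$\conv\{v_1,\dots,v_r\}$ if $\sigma$ is transversal, and a proper face
of it otherwise. So for $\eps=0$ the polytope $p\Phi_\eps(\sigma)$ is a
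neighborhood of $0$ in $V$ in the first case, and misses $0$ in the
second. This polytope is the convex hull of finitely many points which
depend continuously on $\eps$, so both statements persist for small
$\eps$. An affine map takes the relative interior of a polytope onto
that of its image. Hence $Z_\eps$ meets the relative interior of every
transversal cell and is disjoint from all other cells.

Each $Z_\eps\cap\sigma$ is a section of $\sigma$ by an affine subspace,
so its faces are the sections of the faces of $\sigma$. Thus the
non-empty sections form a polytopal complex. If $\sigma,\rho\in P$ and
$Z_\eps\cap\sigma\subseteq Z_\eps\cap\rho$, then $\rho$ meets
$\relint\sigma$, so $\sigma\subseteq\rho$. The face poset is therefore
$P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Take $\eps>0$ small, so that $\|P\|\cong Z_\eps$ by
Lemma~\ref{lemma:cells}. By Lemma~\ref{lemma:bijection}, $\Phi_\eps$
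permutes the open rays from the origin, and each ray meets $\partial\Ev$
once. Hence $x\mapsto\Phi_\eps(x)/|\Phi_\eps(x)|$ is a continuous
bijection from the compact space $Z_\eps$ to the Euclidean unit sphere
of $L$. So it is a homeomorphism, and $\dim L=d-r+1$.
\end{proof}

\subsection{The space $\Sigma$}
The complex $\Sigma$ of \cite{HZ} is a subdivision of
$$|\Sigma|=\{(m,n)\in\D\times\E\suchthat\pair{m}{n}=r\}.$$
To treat it we use an elementary fact due to Walker \cite{Walker}. Let
$P$ be a finite poset, and let $\operatorname{Int}P$ be the set of its
intervals $[\sigma,\rho]$, $\sigma\le\rho$, ordered by reverse
inclusion. Then
$[\sigma,\rho]\mapsto\frac12\sigma+\frac12\rho$ extends linearly to a
homeomorphism $\|\operatorname{Int}P\|\to\|P\|$. (To see the inverse,
view a point of an order complex as a weakly increasing step function
whose relative step lengths are the barycentric coordinates. Then fold
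$f\colon(0,1)\to P$ to the function $t\mapsto[f(t),f(1-t)]$ on
$(0,\frac12)$.)

\begin{corollary}
$|\Sigma|$ is homeomorphic to the $(d-r)$-sphere.
\end{corollary}

\begin{proof}
Let $S$ consist of the proper faces of $\Ev$, and write $\rho^*$ for the
face of $\E$ dual to $\rho\in S$. By Lemma~\ref{lemma:simplex}, $Z_0$ is
the subset of $\partial\Ev$ where all $\psi_i$ equal $1/r$. By
\eqref{eq:weights}, this is $\partial\Ev\cap\frac1r\D$. As
$\frac1r\D\subseteq\Ev$, the substitution $m=rx$ identifies $|\Sigma|$
with
$$\{(x,n)\in Z_0\times\partial\E\suchthat\pair{x}{n}=1\}.$$
For $x\in\relint\sigma$ and $n\in\relint\rho^*$, the equation
$\pair{x}{n}=1$ holds exactly when $\sigma\subseteq\rho$. So by
Lemma~\ref{lemma:cells} this space is a polytopal complex with cells
$(Z_0\cap\sigma)\times\rho^*$, for $\sigma\subseteq\rho$ in $P$. Its
face poset is $\operatorname{Int}P$. Therefore
$|\Sigma|\cong\|\operatorname{Int}P\|\cong\|P\|$, and
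Theorem~\ref{thm:sphere} applies.
\end{proof}

\section{Comments on the proof}\label{sec:comments}

\subsection{The choice of the subspace}
The construction in \cite{HZ} corresponds to $\eps=1$ and
$L=\{w_1,\dots,w_r\}^\perp$, where $w_j\in\E^{(j)}$ and $\sum w_j=0$.
The arXiv version of that paper argues with the strict inequalities
$\pair{v_i}{w_j}<0$ for $i\ne j$. These can fail, so that route needs
some additional care. With $\eps$ small and $L$ arbitrary the question
does not arise.

\begin{example}
For $d\ge3$, write the cube $[-1,1]^d$ as the sum of
$$\D^{(1)}=[0,e_1],\qquad \D^{(2)}=[0,e_2],\qquad
  \D^{(3)}=[-1,0]^2\times[-1,1]^{d-2}.$$
This nef-partition is irreducible, since every proper partial sum is a
box with a factor $[0,1]$ or $[-1,0]$. But $\E^{(2)}$ is the unit segment
on the second coordinate axis, so $\pair{v_1}{w_2}=0$ for every choice
of $v_1$ and $w_2$.
\end{example}

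\subsection{A glimpse of dynamic programming}
System \eqref{eq:fixed} is the optimality equation of a discounted
Markov decision process \cite{Shapley,Blackwell}. In state $i$ one
chooses $n\in\E^{(i)}$, is paid $\pair{z}{n}$, and moves to state $j$
with probability $\delta_{ij}-\pair{v_j}{n}$.

The value of such a process is convex in the payments, and this recovers
the convexity established along the way in \cite{HZ}. Indeed, iterate
\eqref{eq:fixed} starting from $a=0$. The coefficients are non-negative,
so each coordinate of each iterate is a convex function of $z$. The same
then holds for the limit $a(z)=\psi(\Phi_\eps^{-1}(z))$. Hence, for
every $\eps>0$, the finite union of polytopes
$$\Phi_\eps(\Ev)=\Big\{z\suchthat\sum_i a_i(z)\le1\Big\}$$
is a convex polytope with boundary $\Phi_\eps(\partial\Ev)$. For small
$\eps$ it follows that $P$ is the face poset of a subdivision of the
boundary of the $(d-r+1)$-polytope $\Phi_\eps(\Ev)\cap L$. In
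particular, $\E_\omega$ and $\Sigma$ are PL spheres.

\end{document}
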